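\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\F}{\mathcal{N}}

\begin{document}

\title{The $1/\lambda$ law for the interacting electron glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relaxation rates of the mean-field electron glass follow a $1/|\lambda|$ distribution when the localization length $\xi$ is small. The Coulomb interaction and the site energies are kept in full, and the locally stable state is arbitrary. At fixed temperature we find $P(\lambda)\simeq\xi\,p(\xi\log\frac{1}{|\lambda|})/|\lambda|$, where $p$ is the density of bond lengths in the minimal spanning tree of the sites. The law resolves windows of any fixed ratio, and yields logarithmic relaxation and full aging with a universal amplitude. A coarser form holds at all temperatures, including those of variable range hopping. As a special case we obtain the exact low-density spectrum of exponential distance matrices, which differs from the accepted formula in two and three dimensions.
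\end{abstract}

\maketitle

\section{Introduction}

After a change of gate voltage, the conductance of indium-oxide and granular aluminium films relaxes logarithmically over many decades, and shows aging \cite{exp}. Amir, Oreg and Imry \cite{AOI08} proposed that this can happen near a single locally stable state. There the mean-field occupations obey
\be \frac{d\,\delta n}{dt}=A\,\delta n , \label{lin}\ee
and an eigenvalue density $P(\lambda)\sim1/|\lambda|$ produces a logarithm. They found this density numerically. They also derived it, by pairing nearest neighbours, for the distance matrices \cite{MPZ} $A_{ij}=e^{-r_{ij}/\xi}$, which contain neither energies nor interactions.

The same authors later deduced an aging function from the $1/|\lambda|$ law \cite{AOI09}. For distance matrices they replaced the pair approximation by a moment calculation and a renormalization scheme \cite{AOI10}, and the resulting formula was expected to hold down to the percolation rate \cite{AKVOI}. For the interacting matrix, the evidence known to us is numerical or rests on dropping the Coulomb term \cite{AOI08,BM}. The exponentially small eigenvalues of Markov chains are described by optimal forests and spanning trees \cite{Wentzell,Cameron}. Those results concern a fixed finite chain, whereas we must take the volume to infinity first. Moreover, the interacting $A$ need not generate a Markov chain, and the stable states may be numerous and nearly marginal.

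Here we prove the $1/|\lambda|$ law for the full interacting matrix. At fixed temperature we determine its amplitude exactly. The result also shows that the formula of Ref.~\onlinecite{AOI10} is not the low-density limit in two or three dimensions.

Section \ref{model} defines the model and gives bounds obeyed by all of its stable states. The two main theorems are stated in \ref{dyn}, and proved in \ref{fixed} and \ref{low}. We compare with earlier formulas in \ref{dist}, and derive the relaxation and aging laws in \ref{relax}.

\section{The mean-field model}\label{model}

\subsection{Definition}

The sites are the $N$ points of a Poisson process of unit density that lie in $[-L/2,L/2]^d$, with $d=2$ or $3$ and $L$ an integer. The bare energies $\epsilon_i$ are independent and uniform in $[-W/2,W/2]$. Following Ref.~\onlinecite{AOI08}, at half filling,
\begin{gather}
E_i=\epsilon_i+\sum_jV_{ij}(n_j-\tfrac12),\label{E}\\
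\frac{dn_i}{dt}=\sum_{j\ne i}(\gamma_{ji}-\gamma_{ij}),\quad
\gamma_{ij}=\frac{n_i(1-n_j)e^{-r_{ij}/\xi}}{|e^{(E_j-E_i)/T}-1|},\label{rates}
\end{gather}
with $V_{ij}=e^2/r_{ij}$ and $V_{ii}=0$. We choose the energy unit so that $T,W,e^2\le1$, and take $\xi\le1$.

A \emph{state} is a solution of Eq.~(\ref{E}) with $n_i=f_i=1/(1+e^{E_i/T})$. Put $m_i=f_i(1-f_i)$, $M={\rm diag}(m_i)$ and
\be H=M^{-1}+V/T,\qquad K=M^{1/2}HM^{1/2}.\ee
The matrix $TH$ is the Hessian of the mean-field free energy. A state is \emph{stable} if $H$ is positive definite on the vectors with $\sum_i\delta n_i=0$. The set of stable states does not depend on $\xi$.

The map $E\mapsto\epsilon=E-V(f(E)-\frac12)$ is smooth, with Jacobian $\det K$. It sends null sets to null sets, and Sard's theorem applies. Hence, almost surely, every state has $\det K\ne0$ and distinct nonzero $|E_i|$. In particular, the minimum of the free energy is a stable state.

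All statements below hold almost surely for all large $L$. The threshold in $L$ may depend on $T$ and $\xi$. Constants $C$ depend only on $d$ and $W$, unless a subscript is shown.

\subsection{Properties shared by all stable states}

A bond $b=(i,j)$ is any pair of sites, and $r(F)$ is the total length of a forest $F$ of bonds. Let $D_i$ be the distance from $i$ to its nearest neighbour. Since $1/D_i$ has finite mean, the ergodic theorem gives $\sum_i1/D_i\le CN$ and $\max_i1/D_i=o(N)$. A forest is specified by giving each site a parent or none, so the same theorem gives
\be \sum_Fe^{-r(F)/4}\le\prod_i\Big(1+\sum_{j\ne i}e^{-r_{ij}/4}\Big)\le e^{CN}.\label{forests}\ee

We also need a packing bound \cite{Steele}. Order any set of sites, and join each one after the first to its nearest predecessor. The sites whose bond is longer than $r$ are more than $r$ apart. There are thus at most $CN/r^d$ of them, and the total length is at most $CN$. In particular, the minimal spanning tree $\Tr_0$ has $r(\Tr_0)\le CN$. Its degrees are at most 12.

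For an invertible matrix $X$ with singular values $s_k$, define
\[ \D(X)=\sum_k|\log s_k(X)| .\]
Finally, let $g_{ij}=1+1/|E_i-E_j|$.

\medskip\noindent\textbf{Lemma 1.} \emph{Every stable state satisfies:}

(i) \emph{$\sum_i|E_i|\le CN$.}

(ii) \emph{$\sum_{b\in F}\log g_b\le r(F)/2+CN$ for every forest $F$.}

(iii) \emph{$\D(K)\le CN$.}

(iv) \emph{Given $R,\delta>0$, there is $\eta>0$, independent of $T$, with the following property. Assign to each triple of sites of diameter at most $R$ (repetitions allowed) a set of values of its energies. Suppose that this set is determined by the positions, and has measure at most $\eta$ for the weight $\prod\frac12e^{-|E|}dE$. Then at most $\delta N$ triples have energies in their sets.}

\medskip\noindent\emph{Proof.} Spread a charge $q_i$ over a sphere of radius $D_i/2$ around site $i$, in three-dimensional space. The spheres do not overlap, and the total electrostatic energy is nonnegative. This is Onsager's inequality \cite{Onsager}:
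\be V\ge-{\rm diag}(2/D_i).\label{ons}\ee
For $q_i=f_i-\frac12$ we have $-q_iE_i\ge|E_i|/2-T$. Multiplying Eq.~(\ref{E}) by $-q_i$ and summing gives
\[ \sum_i\Big(\frac{|E_i|}2-T\Big)\le\frac N4+\sum_i\frac1{2D_i},\]
which proves (i).

By stability, $K$ has at most one negative eigenvalue. By Eq.~(\ref{ons}) this eigenvalue exceeds $-N$. Since ${\rm tr}\,K=N$, we get $\sum_ks_k(K)\le3N$. Hence $\sum_k\log^+s_k(K)\le3N$ and $|\det K|\le e^{3N}$.

For a lower bound we count states with the Jacobian as a weight, as in the Kac--Rice method used for spin glasses \cite{BrayMoore}. Fix the positions and a function $\Psi(E)\ge0$. The density of $\epsilon$ is at most $W^{-N}$. By a change of variables, the mean of $\sum_{\rm states}\Psi/|\det K|$ is at most $W^{-N}\int\Psi\,dE$. Markov's inequality and the Borel--Cantelli lemma then give
\be \sum_{\rm states}\frac{\Psi(E)}{|\det K|}\le e^{CN}\int\Psi\,dE.\label{KR}\ee
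Take
\[ \Psi=e^{-\sum_i|E_i|}\sum_Fe^{-r(F)/4}\prod_{b\in F}g_b^{1/2}.\]
The singularity of $g_b^{1/2}$ is integrable. Integrating over the leaves of $F$ one at a time, and using Eq.~(\ref{forests}), we find $\int\Psi\le e^{CN}$.

Now keep one state and one forest on the left of Eq.~(\ref{KR}), and use (i). The empty forest gives $|\det K|\ge e^{-CN}$. This proves (iii), because $\D(K)=2\sum\log^+s_k-\log|\det K|$. A general forest gives (ii).

For (iv), note that there are at most $C_RN$ triples. By the ergodic theorem, we can choose $h$ so that at most $\delta N/2$ of them contain a site lying in more than $h$ triples. If (iv) fails, a greedy choice yields at least $\delta N/6h$ disjoint triples with energies in their sets. Let $\Psi$ be $\prod_i\frac12e^{-|E_i|}$ times the indicator that such a family exists. Then $\int\Psi\le2^{C_RN}\eta^{\delta N/6h}$. An offending stable state contributes at least $e^{-CN}$ to Eq.~(\ref{KR}), which is impossible for small $\eta$. \hfill$\square$

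\section{The dynamics}\label{dyn}

Equation (\ref{rates}) implies $\gamma_{ij}/\gamma_{ji}=e^{h_i-h_j}$, where $h_i=\log[n_i/(1-n_i)]+E_i/T$. In a state $h=0$ and $\gamma_{ij}=\gamma_{ji}\equiv c_{ij}$, while $\delta h=H\delta n$. The exact linearization therefore has the usual form of a conductance matrix times a Hessian:
\be A=-\Gamma H,\qquad v^T\Gamma v=\sum_{i<j}c_{ij}(v_i-v_j)^2.\ee
On the vectors of zero sum, the eigenvalues of $A$ are real, and are all negative exactly when the state is stable. We write them as $\lambda_k=-\omega_k$, with $\omega_1\ge\dots\ge\omega_{N-1}>0$.

Explicitly, $c_{ij}=a_{ij}e^{-r_{ij}/\xi}$, where
\[ a_{ij}=\frac{\sqrt{m_im_j}}{2\sinh(|E_i-E_j|/2T)} \]
does not depend on $\xi$. Since $\frac14\le m_ie^{|E_i|/T}\le1$,
\be \tfrac12e^{-\Delta_{ij}/T}\le a_{ij}/m_i\le2g_{ij}e^{-\Delta_{ij}/T}.\label{a}\ee
Here $\Delta_{ij}=\frac12(|E_j|-|E_i|+|E_i-E_j|)$. It lies in $[0,|E_j|]$, and vanishes exactly when $E_j$ is between $0$ and $E_i$.

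The spectrum will be expressed through percolation. Join all sites at distance at most $r$. Let $v=V_dr^d$, with $V_d$ the volume of the unit ball. The number of clusters per site tends to
\be \kappa(r)=\sum_{n\ge1}\frac1{n!}\int_{\rm conn}e^{-|\cup_iB(x_i,r)|}\,dx_2\cdots dx_n,\label{kappa}\ee
where $x_1=0$ and the integral is over connected configurations \cite{Penrose}.

Let $\ell_1\le\dots\le\ell_{N-1}$ be the bond lengths of $\Tr_0$. The number of them above $r$ is the number of clusters minus one \cite{AB}. Their distribution thus converges, with density $p=-\kappa'$. The tree is contained in the set of all bonds and contains every nearest-neighbour bond, so this density exists and obeys
\be \tfrac12v'(r)\,e^{-v}\le p(r)\le\tfrac12v'(r).\label{p}\ee
We set $p=0$ for $r<0$.

To take the thermodynamic limit, fix a sequence of parameters with $\xi\to0$. For each temperature and each cube, choose a stable state in any way, possibly depending on the disorder. Take a sequence of cubes along which, for each $\xi$ in the sequence, the fraction of modes with $\log(1/\omega_k)\le u$ converges weakly to a function $\F_\xi(u)$. By Helly's theorem, every sequence of cubes has such a subsequence.

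\medskip\noindent\textbf{Theorem 1.} (a) \emph{Every stable state satisfies}
\be \frac1N\sum_{k\le N-2}\Big|\log\frac1{\omega_k}-\frac{\ell_k}\xi\Big|\le\frac CT.\label{T1a}\ee
(b) \emph{At fixed $T$, for every $w>0$ and every thermodynamic limit, as $\xi\to0$,}
\be \int\Big|\frac{\F_\xi(u+w)-\F_\xi(u)}w-\xi p(\xi u)\Big|\,du\to0.\label{T1b}\ee

The term $\xi p(\xi u)$ has unit integral, spread over a range of $u$ of order $1/\xi$. Equation (\ref{T1b}) is therefore the statement
\be P(\lambda)\simeq\frac{\xi\,p\big(\xi\log\frac1{|\lambda|}\big)}{|\lambda|},\label{law}\ee
for windows $[|\lambda|,e^w|\lambda|]$ of any fixed ratio. By Eq.~(\ref{p}), the relative error is small in all but a vanishing fraction of any range $r_1\le\xi u\le r_2$ with $r_1>0$. The amplitude does not depend on $T$, $W$, $e^2$ or the state.

When $T$ decreases with $\xi$, the energies compete with the distances.

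\medskip\noindent\textbf{Theorem 2.} \emph{Let $\xi\to0$ with $\xi/T\to\theta\in[0,\infty]$. Every weak limit point of $r\mapsto\F_\xi(r/\xi)$ has a probability density $p_\theta$ on $(0,\infty)$, with $\int_r^\infty p_\theta\le C/r^d$. For $\theta=0$ this density is $p$. For $\theta=\infty$ and $e^2=0$,}
\be \int_r^\infty p_\infty=\frac2v\big(1-e^{-v/2}\big).\label{cold}\ee

Thus Eq.~(\ref{law}) survives at every temperature, with $p_\theta$ in place of $p$, when averaged over any fixed fraction of the logarithmic range. In general $p_\theta$ may depend on the states chosen.

The proofs use four facts about matrices \cite{Bhatia}.

(M1) The multiplicative Lidskii inequality gives $\sum_k|\log s_k(XZ)-\log s_k(Z)|\le\D(X)$, and likewise for $ZX$. In particular, $\D(XZ)\le\D(X)+\D(Z)$.

(M2) If $|\det X|=1$, then $\D(X)=2\sum\log^+s_k\le\log\det(1+X^TX)\le{\rm tr}\,X^TX$.

(M3) For positive definite $P$ and $Q$, the ordered eigenvalues of $PQ$ increase with either factor. Under a monotone change, the total displacement of their logarithms is thus the change in $\log\det PQ$. A change of rank $j$ alters their counting function by at most $j$.

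(M4) Let $Z$ be symmetric and invertible of order $N$, with a positive definite principal block $Q$ of order $N-1$. Define $\tilde Q$ by raising the lowest eigenvalue of $Q$ to the next one. Interlacing gives $\D(\tilde Q)\le3\D(Z)$. The eigenvalues $\omega_k$ of $PQ$ and $\tilde\omega_k$ of $P\tilde Q$ also interlace, so that
\[ \sum_{k\le N-2}|\log(\tilde\omega_k/\omega_k)|\le\log(\tilde\omega_1/\tilde\omega_{N-1}).\]

\subsection{The spectrum at fixed temperature}\label{fixed}

\emph{Proof of Theorem 1(a).} Write $\beta=1/\xi$, and let $\nabla$ be the $(N-1)\times N$ incidence matrix of $\Tr_0$. Then
\[ \Gamma=\nabla^TP\nabla,\qquad P=\sum_bc_b\,\chi_b\chi_b^T,\]
where $\chi_b$ is the signed indicator of the path in $\Tr_0$ joining the ends of $b$. The $\omega_k$ are the eigenvalues of $PQ$, with $Q=\nabla H\nabla^T>0$. By the matrix-tree theorem, $\det P=\sum_\Tr c(\Tr)$, where the sum is over spanning trees and $c(\Tr)=\prod_{b\in\Tr}c_b$.

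Adding the row $(1,0,\dots,0)$ to $\nabla$ gives a matrix of determinant $\pm1$, with $\D\le2N$ by (M2). Lemma 1 gives $\D(H)\le\D(K)+\D(M)\le CN/T$. Hence $\D(\tilde Q)\le CN/T$, by (M4).

Equation (\ref{a}) implies $\frac18e^{-(|E_i|+|E_j|)/T}\le a_{ij}\le g_{ij}$. Since $\Tr_0$ has bounded degree, Lemma 1 yields
\be \sum_{b\in\Tr_0}|\log a_b|\le\frac{CN}T,\quad \sum_{b\in F}\Big(\log a_b-\frac{r_b}2\Big)\le CN.\label{abounds}\ee

Keeping only the bonds of $\Tr_0$ replaces $P$ by the diagonal matrix $P_0=ae^{-\beta\ell}\le P$. As $\beta\ge1$ and $r(\Tr_0)\le CN$,
\[ \frac{c(\Tr)}{c(\Tr_0)}\le e^{CN/T+r(\Tr)/2-[r(\Tr)-r(\Tr_0)]}\le e^{CN/T-r(\Tr)/2}.\]
By Eq.~(\ref{forests}), $\log(\det P/\det P_0)\le CN/T$.

Apply (M3) to pass from $P\tilde Q$ to $P_0\tilde Q$, and then (M1) to remove $a$ and $\tilde Q$. This gives $\sum_k|\log\tilde\omega_k+\beta\ell_k|\le CN/T$. In particular, $\log(\tilde\omega_1/\tilde\omega_{N-1})\le\beta\sqrt dL+CN/T$, and (M4) finishes the proof. \hfill$\square$

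\medskip
Part (a) allows each rate to be off by a constant factor, which could destroy the law in windows of fixed ratio. To exclude this, we show that the factors become independent of $\xi$.

\medskip\emph{Proof of Theorem 1(b).} For distribution functions of $N-1$ points, $\|\F-\F'\|_1=\int|\F-\F'|du$ is the mean displacement of the ordered points. Bounds on this distance pass to the limit by Fatou's lemma. Replacing $\F$ by $\F'$ changes the integral in Eq.~(\ref{T1b}) by at most $2\|\F-\F'\|_1/w$. We may pass freely to subsequences of cubes, since this does not change $\F_\xi$.

\emph{Step 1: truncation.} For $s\ge0$, clip the logarithms of the eigenvalues of $\tilde Q$ to $[-s,s]$. Do the same to $\log a_b$ for $b\in\Tr_0$. For $b\notin\Tr_0$, replace $\log a_b$ by $\min(\log a_b,s+r_b/2)$. Call the resulting distribution function $\F^{(s)}$.

Let $(N-1)\varrho(s)$ be the sum of three numbers: the number of clipped eigenvalues, the number of clipped tree bonds, and the size of the largest forest of clipped non-tree bonds. The function $\varrho$ is nonincreasing and independent of $\xi$.

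We claim that $\int_0^\infty\varrho\,ds\le C/T$. The first two numbers integrate to $\D(\tilde Q)$ and $\sum_{\Tr_0}|\log a_b|$. For the third, run the greedy algorithm on the non-tree bonds with positive weight $\log a_b-r_b/2$. It produces one forest whose clipped part is of maximal size for every $s$. The integral is the weight of this forest, which is bounded by Eq.~(\ref{abounds}).

The rank bound in (M3) gives $|\F-\F^{(s)}|\le\varrho(s)+1/(N-1)$. In passing from $s$ to $s+1$, only clipped quantities change, and their logarithms change by at most 1. Treat the increases and decreases of the $c_b$ separately, using (M3) and the tree formula for $\det P$, and treat $\tilde Q$ by (M1). This gives $\|\F^{(s)}-\F^{(s+1)}\|_1\le\varrho(s)$.

Choose a subsequence along which $\varrho(s)$ and $\F^{(s)}_\xi$ converge for all integers $s$ and all our $\xi$. In the limit $\sum_{s\ge1}\varrho(s)<\infty$, and
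\[ \|\F_\xi-\F^{(s)}_\xi\|_1\le\sum_{j\ge s}\varrho(j)\]
uniformly in $\xi$. It suffices to treat a fixed $s$. From now on $a$, $P$ and $Q$ denote the truncated quantities.

\emph{Step 2: removing the non-tree bonds.} For $b\notin\Tr_0$, let $r_b^*<r_b$ be the largest bond length on the path $\chi_b$. It is the smallest step length that connects the ends of $b$.

For any spanning tree $\Tr$, the matrix of the $\chi_b$, $b\in\Tr$, has nonzero determinant. Hence the bonds $b\in\Tr\setminus\Tr_0$ can be matched to those of $\Tr_0\setminus\Tr$, each to a bond on its own path. Therefore
\be \log\frac{\det P}{\det P_0}\le\sum_{b\notin\Tr_0}\log\big(1+e^{2s+r_b/2-\beta(r_b-r_b^*)}\big).\label{excess}\ee
We show that the right side, divided by $N$, vanishes when $L\to\infty$ and then $\beta\to\infty$. Related estimates for near-minimal trees appear in Ref.~\onlinecite{ABL}.

Consider first the long bonds. Place balls of radius $r_b/12$ at the two trisection points of $b$. Each ball has an orthant inside the cube. Call $b$ \emph{bad} if some orthant of either ball contains no Poisson point. This has probability at most $Ce^{-r_b^d/C}$. If $b$ is not bad, then $r_b^*\le r_b/2$. So for $\beta\ge2$ each term of Eq.~(\ref{excess}) is at most
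\[ e^{2s-r_b/2}+(2s+1+r_b)\,1_{b\ {\rm bad}}.\]
This bound is translation invariant and has finite mean per site. By the ergodic theorem, the bonds longer than $R$ contribute an amount per site that vanishes as $R\to\infty$.

For $r_b\le R$ the terms are bounded. Call $b=(i,j)$ \emph{$n$-settled} if, in the infinite process, one of two things happens within distance $n$ of $i$:
\begin{itemize}
\item a path with steps at most $r_b-1/n$ joins $i$ to $j$; or
\item for steps shorter than $r_b$, the whole cluster of one end lies in this region and misses the other end.
\end{itemize}
At any given step length, the Poisson process has almost surely at most one infinite cluster \cite{MR}. Adding two points preserves this. So almost every bond is $n$-settled for some $n$, and the density of unsettled bonds with $r_b\le R$ vanishes as $n\to\infty$.

Only $o(N)$ short bonds lie within distance $n$ of the boundary. Any other settled bond either has $r_b-r_b^*\ge1/n$, so that its term vanishes as $\beta\to\infty$, or belongs to $\Tr_0$. This proves the claim. By (M3), we may replace $P$ by $P_0$.

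\emph{Step 3: separating the prefactors.} We are left with the eigenvalues of $e^{-\beta\ell}S$. Here $S=a^{1/2}Qa^{1/2}$ is independent of $\beta$, with spectrum in $[e^{-2s},e^{2s}]$. At fixed size, such graded eigenvalues are given by Cholesky pivots \cite{SZ}. We need a version that survives $N\to\infty$.

Write $S=BB^T$ with $B$ lower triangular. The eigenvalues are the squared singular values of $e^{-\beta\ell/2}B=B_\beta e^{-\beta\ell/2}$, where
\[ (B_\beta)_{kl}=B_{kl}\,e^{-\beta|\ell_k-\ell_l|/2}.\]
The matrix $B_\beta$ is the average of $e^{it\ell}Be^{-it\ell}$ over a Cauchy distribution of $t$. Also $(B_\beta)^{-1}=(B^{-1})_\beta$. Hence $\|B_\beta^{\pm1}\|\le e^s$.

The measures $\sigma_L=N^{-1}\sum_{kl}B_{kl}^2\,\delta_{\ell_k-\ell_l}$ on $[0,\infty)$ have mass at most $e^{2s}$. Along a subsequence they converge vaguely to a measure $\sigma$. Choose $\eta_L\to0$ so slowly that $\sigma_L([0,\eta_L])\to\sigma(\{0\})$.

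Cut the $\ell$ axis into cells of length $\sqrt{\eta_L}$. A random shift of this grid separates a pair with $|\ell_k-\ell_l|\le\eta_L$ with probability at most $\sqrt{\eta_L}$. Fix a shift for which such separated pairs have $\sigma_L$-mass at most $e^{2s}\sqrt{\eta_L}$.

Let $B^0$ be the block-diagonal part of $B$ for these cells. It does not depend on $\beta$. By triangularity $(B^0)^{-1}=(B^{-1})^0$, so $\|(B^0)^{\pm1}\|\le e^s$. Inside a cell, the factor $e^{-\beta|\ell_k-\ell_l|/2}$ tends to 1 as $L\to\infty$. Thus, in the Hilbert--Schmidt norm,
\[ \limsup_L\frac{\|B_\beta-B^0\|_2^2}N\le\int_{x>0}e^{-\beta x}d\sigma(x),\]
and the right side vanishes as $\beta\to\infty$.

The matrix $Z=B_\beta(B^0)^{-1}$ has singular values in $[e^{-2s},e^{2s}]$. Therefore
\[ \D(Z)\le e^{2s}\sqrt N\|Z-1\|_2\le e^{3s}\sqrt N\|B_\beta-B^0\|_2 .\]
By (M1), we may replace $B_\beta$ by $B^0$. In each block $\ell$ is constant up to $\sqrt{\eta_L}$. The values of $u=\log(1/\omega)$ thus become
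\[ u_k=\beta\ell_k+y_k+O(\beta\sqrt{\eta_L}),\]
where the $y_k\in[-2s,2s]$ \emph{do not depend on} $\beta$.

\emph{Step 4: smoothing.} Round the $y_k$ to a finite set, at an arbitrarily small cost in $\|\cdot\|_1$. Along a subsequence, the joint distribution of $(\ell_k,y_k)$ converges. Its first marginal has density $p$, so it is described by densities $p_y$ with $\sum_yp_y=p$. The limiting density of $u$ is $\sum_y\xi p_y(\xi(u-y))$. For this density, the integral in Eq.~(\ref{T1b}) is at most
\[ \sum_y\sup_{0\le x\le w}\big\|p_y(\cdot+\xi(x-y))-p_y\big\|_1 .\]
This vanishes as $\xi\to0$, because translation is continuous in $L^1$. \hfill$\square$

\subsection{The spectrum at low temperatures}\label{low}

The error in Eq.~(\ref{T1a}) is too large when $T\lesssim\xi$, so we use a tree adapted to the energies. Add the bonds in order of decreasing $c_b$, keeping those that join different clusters. They form the spanning tree $\Tr_*$ that maximizes $c(\Tr)$.

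Represent each cluster by its site of largest $m_i$, that is, the one closest to the Fermi level. Every site $i$, except the overall maximum $o$, stops being a representative at some merger. Let $b_i$ be the bond added then, $C_i$ the cluster of $i$ just before, and $\pi(i)$ the new representative. Define
\be \hat\omega_i=c_{b_i}/m_i .\ee
Equivalently, $m_i\hat\omega_i$ is the weakest bond on the best path from $i$ to a site closer to the Fermi level.

This is the percolation construction of hopping theory \cite{AHL}, in the form known for Markov chains \cite{Wentzell,Cameron}. It is close to the renormalization scheme of Ref.~\onlinecite{AOI10}. We need it for the interacting matrix, with an error that is uniform in all parameters.

\medskip\noindent\textbf{Lemma 2.} \emph{Sort the $\hat\omega_i$ in decreasing order. In every stable state, $\sum_{k\le N-2}|\log(\omega_k/\hat\omega_k)|\le CN$ and $r(\Tr_*)\le CN$.}

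\medskip\noindent\emph{Proof.} We use a factorization of the kind introduced for accurate singular value computations \cite{Demmel}. The set $C_i$ consists of $i$ and its descendants in the tree $\pi$. So any vector $\phi$ can be written as
\[ \phi=\phi_o1+\sum_{i\ne o}(\phi_i-\phi_{\pi(i)})1_{C_i}.\]
For $b=(j,k)$ and $i\ne o$, put
\[ X_{bi}=\sqrt{c_b/c_{b_i}}\,\big[1_{C_i}(j)-1_{C_i}(k)\big].\]
Let $Y$ have unit diagonal, entries $Y_{i\pi(i)}=-\sqrt{m_i/m_{\pi(i)}}$, and zeros elsewhere. Then
\[ \sqrt{c_b}(\phi_j-\phi_k)=\sum_{i\ne o}X_{bi}\sqrt{\hat\omega_i}\,(YM^{1/2}\phi)_i .\]
It follows that the $\omega_k$ are the eigenvalues of $\hat\omega^{1/2}G\hat\omega^{1/2}Q$. Here $G=X^TX$, and $Q>0$ is now $YKY^T$ with row and column $o$ deleted. By (M2), $\D(Y)\le2N$. By Lemma 1 and (M4), $\D(\tilde Q)\le CN$.

We next bound $\D(G)$. No bond leaving $C_i$ is stronger than $b_i$, so $|X_{bi}|\le1$. Apart from row and column scalings, $X$ is a network matrix of the tree $\pi$, and all minors of a network matrix are $0$ or $\pm1$ \cite{Schrijver}. A nonzero minor of $X$ therefore has the same modulus as any nonzero term in its expansion, which is at most 1.

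The rows $b_i$ form a triangular matrix $X_*$ with diagonal entries $\pm1$. Expanding in squared minors gives $\det(1+X_*^TX_*)\le4^N$, so $\D(X_*)\le N\log4$. Since $G\ge X_*^TX_*$,
\[ \D(G)\le\log\det G+2N\log4 .\]
By the Cauchy--Binet formula, $\det G=\sum_\Tr c(\Tr)/c(\Tr_*)$.

Let $\bar c(\Tr)=c(\Tr)/\prod_{i\ne o}m_i$. Orient $\Tr$ towards $o$. Equation (\ref{a}) and Lemma 1(ii) give
\be \bar c(\Tr)\le e^{CN-r(\Tr)/2\xi}.\label{up}\ee

For a lower bound, join each site $i$ to the nearest site whose energy lies between $0$ and $E_i$. Call this distance $\rho_i$. These bonds have $\Delta=0$, and total length at most $CN$ by the packing bound. At most one site other than $o$ has no such partner. Join it to $o$, with $\Delta\le|E_o|\le C$. For $N\ge1/T$, this spanning tree shows that $\bar c(\Tr_*)\ge e^{-CN/\xi}$.

Together with Eq.~(\ref{up}), this gives $r(\Tr_*)\le CN$. Since each ratio $c(\Tr)/c(\Tr_*)$ is at most 1,
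\[ \det G\le\sum_\Tr\Big[\frac{\bar c(\Tr)}{\bar c(\Tr_*)}\Big]^{\xi}\le e^{CN}\sum_\Tr e^{-r(\Tr)/2}\le e^{CN}.\]
By (M1), $\sum_k|\log(\tilde\omega_k/\hat\omega_k)|\le\D(G)+\D(\tilde Q)\le CN$.

Finally, the bond $b_i$ has an end in $C_i$, whose $m$ is at most $m_i$. With the bonds just constructed, this gives
\be \tfrac12e^{-\rho_i/\xi}\le\hat\omega_i\le2g_{b_i}.\label{sand}\ee
For the exceptional site, the lower bound is $\frac12e^{-\sqrt dL/\xi-C/T}$. So all $|\log\hat\omega_i|$ are at most $CN$ for large $L$, and (M4) completes the proof. \hfill$\square$

\medskip
The proof also applies with $K$ replaced by 1. Thus dropping the Coulomb term of $A$ moves the logarithms of the rates by a bounded amount on average. This accounts for the weak effect of that term seen in Ref.~\onlinecite{AOI08}.

\medskip\emph{Proof of Theorem 2.} By Lemma 2 we may study $z_i=-\xi\log\hat\omega_i$. The lemmas also give $\sum_{b\in\Tr_*}(r_b+\log g_b)\le CN$. Equation (\ref{sand}) and the packing bound then show that every limit is a probability measure on $[0,\infty)$, with tail at most $C/r^d$. The case $\theta=0$ follows from Eq.~(\ref{T1a}).

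\emph{The case $\theta=\infty$.} Apply Lemma 1(ii) to a spanning forest of the bonds with $\log g_b>r_b/2+R$. Such bonds touch at most $CN/R$ sites. Discard these sites, and those with $\rho_i>R$. For the others, $\hat\omega_i\le\max_jc_{ij}/m_i$ gives
\[ z_i\ge\min_j\Big[\Big(1-\frac\xi2\Big)r_{ij}+\frac\xi T\Delta_{ij}\Big]-\xi(R+1).\]
If $r_{ij}<\rho_i$, then $\Delta_{ij}$ equals $|E_j|$ or $|E_i-E_j|$. By Lemma 1(iv), for all but an arbitrarily small fraction of sites, these quantities exceed a positive constant independent of $T$. With Eq.~(\ref{sand}), it follows that $z_i-\rho_i\to0$ outside a vanishing fraction of sites.

The $\rho_i$ are lengths of distinct bonds, so their limiting distribution has a density, bounded by $v'(r)/2$. If $e^2=0$ and $|\epsilon_i|=yW/2$, the possible partners of $i$ form a Poisson process of density $y/2$. The tail of $\rho_i$ is then $\int_0^1e^{-yv/2}dy$, which is Eq.~(\ref{cold}).

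\emph{The case $0<\theta<\infty$.} We first show that most $z_i$ are determined by three nearby sites. Call $t_b=-\xi\log c_b$ the level of $b$. The bounds above and Lemma 1(i) give $\sum_{b\in\Tr_*}|t_b|\le C_\theta N$.

Fix integers $n_0<n_1$, and call $i$ \emph{large} if $|C_i|>n_1$. For a large site, let $b_i'$ be the bond with which its cluster first exceeded $n_1$ sites, and let $C_i'$ be its cluster just before. For the other sites set $b_i'=b_i$ and $C_i'=C_i$. Among the large sites, the bonds $b_i'$ are distinct and the sets $C_i'$ are disjoint.

At any level $t$, at most $N/n_1$ sites have $t_{b_i'}<t<t_{b_i}$, since each of them represents a cluster of more than $n_1$ sites. For all but $C_\theta N/\tau$ sites, both levels lie in $[-\tau,\tau]$. Summed over these sites, $t_{b_i}-t_{b_i'}$ is at most $2\tau N/n_1$. Thus replacing $z_i$ by $z_i'=-\xi\log(c_{b_i'}/m_i)$ has a vanishing effect on weak limits as $n_1\to\infty$, uniformly in $L$ and $\xi$.

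Pass to subsequences along which the fraction of sites with $|C_i|=n$ converges to some $\alpha_n$, for every $n$. The limiting fraction with $|C_i'|>n_0$ is at most $1/n_0+\sum_{n>n_0}\alpha_n$. This is small for large $n_0$, whatever $n_1$ is. Discard these sites.

Discard also the sites for which $C_i'$ touches a bond of $\Tr_*$ with $r_b+\log g_b+|t_b|>R$. A site belongs to at most $n_0$ clusters of size at most $n_0$, so this removes a fraction at most $C_\theta n_0/R$.

For each remaining $i$, with $b_i'=(j,k)$, the triple $(i,j,k)$ has diameter at most $n_0R$. Its energies are bounded, because $t_{b_i'}$ and $g_{b_i'}$ are bounded and $\theta>0$. By Eq.~(\ref{a}),
\begin{gather*}
z_i'=r_{jk}+\theta\Lambda+o(1),\\
\Lambda=\max(|E_j|,|E_k|,|E_j-E_k|)-|E_i| .
\end{gather*}
On each of finitely many sectors, $\Lambda$ is a linear form in the energies, with integer coefficients.

Let $U$ be a finite union of open intervals with rational ends. We count the triples of diameter at most $n_0R$ with $r_{jk}+\theta\Lambda\in U$. In sectors where the form is zero, the condition is $r_{jk}\in U$, and the ergodic theorem allows at most $C_{n_0,R}|U|N$ triples. In the other sectors, the condition confines the energies to a set of weight at most $C|U|/\theta$, and Lemma 1(iv) applies. So the count per site is arbitrarily small when $|U|$ is small.

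Given a compact set of measure zero, choose $n_0$, then $R$, then a neighbourhood $U$ of the set, and finally $n_1$. We see that the limit distribution gives this set arbitrarily small weight. Hence it has a density. \hfill$\square$

\subsection{Exponential distance matrices}\label{dist}

A distance matrix corresponds to $H=1$ and $a_b=1$. Section \ref{fixed} used only the bound on $\D(H)$ and Eq.~(\ref{abounds}), so Theorem 1 holds for it too. As $\xi\to0$, the fraction of modes with $|\lambda|<e^{-r/\xi}$ tends to $\kappa(r)$.

The pair approximation \cite{AOI08} assigns half of the modes to $\lambda=0$. The formula of Ref.~\onlinecite{AOI10} gives $e^{-v/2}$ for the same fraction. To compare, note that the number of clusters is the number of sites, minus the number of bonds, plus the number of independent cycles. The last number differs from the number of triangles only in clusters of at least four sites. Hence
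\be \kappa=1-\frac v2+\frac{\tau_d}6v^2+O(v^3),\ee
where $\tau_d$ is the probability that two uniform points in the unit ball are within unit distance:
\[ \tau_2=1-\frac{3\sqrt3}{4\pi}\approx0.587,\qquad\tau_3=\frac{15}{32}.\]
Agreement with $e^{-v/2}$ would require $\tau_d=3/4$, which is the one-dimensional value. The moments computed in Ref.~\onlinecite{AOI10} are dominated by close pairs, and test only the term linear in $v$.

The discrepancy is larger for slow modes. As $v\to\infty$, a site in a finite cluster is isolated with probability tending to one \cite{Penrose}. Thus $\kappa\sim e^{-v}$, which is exponentially smaller than $e^{-v/2}$.

\subsection{Relaxation and aging}\label{relax}

Let $\delta n(0)$ be random and isotropic among the vectors of zero sum. By Eq.~(\ref{lin}), the normalized mean overlap $\langle\delta n(t)\cdot\delta n(0)\rangle$ is $\sum_ke^{-\omega_kt}/(N-1)$. Call its thermodynamic limit $\Phi(t)$.

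In the aging protocol of Ref.~\onlinecite{AOI09}, a small perturbation shifts the stable point during a waiting time $t_w$, and is then removed. For an isotropic shift, the overlap at a time $t$ after removal is $\Phi(t)-\Phi(t+t_w)$.

\medskip\noindent\textbf{Corollary.} \emph{At fixed $T$, as $\xi\to0$, we have $\Phi(e^{r/\xi})\to\kappa(r)$ for $r>0$. For every $x>0$,}
\be \int_0^\infty\!\big|\Phi(t)-\Phi(t+xt)-\xi p(\xi\log t)\log(1+x)\big|\frac{dt}t\to0.\label{aging}\ee

\noindent\emph{Proof.} Let $\Xi$ have the distribution function $\exp(-e^{-u})$. Then $\Phi(t)=1-\langle\F_\xi(\log t+\Xi)\rangle$. The first claim follows from Eq.~(\ref{T1a}). With $w=\log(1+x)$, the difference $\Phi(t)-\Phi(t+xt)$ is the mean of $\F_\xi(u+w)-\F_\xi(u)$ at $u=\log t+\Xi$. So the integral in Eq.~(\ref{aging}) is at most $w$ times the sum of the integral in Eq.~(\ref{T1b}) and $\langle\|p(\cdot+\xi\Xi)-p\|_1\rangle$. Both vanish. \hfill$\square$

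\medskip
With $x=t_w/t$, this is the aging function $\log(1+t_w/t)$ proposed in Ref.~\onlinecite{AOI09}, now with a definite amplitude. In the setting of Theorem 2, the same formula for $\Phi$ gives $\Phi(e^{r/\xi})\to\int_r^\infty p_\theta$.

\section{Conclusions}

We have derived the $1/|\lambda|$ spectrum from the interacting mean-field equations, for an arbitrary stable state. At fixed temperature, its amplitude is the rate at which percolation clusters merge as the hopping range grows. The interaction changes the logarithms of the rates by a bounded amount on average, and this shift is washed out as $\xi\to0$.

The results have three limitations. They concern the linearized mean-field dynamics of the occupations, so the relation to the conductance remains heuristic. Equation (\ref{T1b}) is an integrated statement, which does not resolve the vanishing fraction of modes in the diffusive tail discussed in Ref.~\onlinecite{AKVOI}. Finally, for $T\lesssim\xi$ we have proved only the coarser law of Theorem 2. Determining $p_\theta$ in the presence of a Coulomb gap is left open.

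\end{document}
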